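# Linear and bilinear matrix inequality representations of partially convex free semialgebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton and McCullough proved that a convex free semialgebraic set is the solution set of a linear matrix inequality (LMI). Jury, Klep, Mancuso, McCullough and Pascoe asked for the analogue for partial convexity. We prove that a free semialgebraic set that is convex in some of its variables has all its nonempty slices given by one LMI, with coefficients rational in the other variables. We also prove that a biconvex free semialgebraic set containing its two coordinate projections is the solution set of one bilinear matrix inequality (BMI). Underlying both results is a finite representation theorem, up to connected components, for Γ-convex sets with Γ of degree two. Examples show that rational coefficients are necessary and that the theorem fails in degree three.

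## 1. Introduction

### 1.1 The question

Let $\mathbb H_n$ denote the complex Hermitian $n\times n$ matrices. Matrix polynomials in noncommuting Hermitian variables $x=(x_1,\dots,x_g)$ are evaluated on $\mathbb H_n^g$ using tensor products. For Hermitian $p$, put $\mathcal P_p=\{X:p(X)\succ0\}$.

A graded set $K=(K_n)$, with $K_n\subseteq\mathbb H_n^g$, is *free* if it is closed under direct sums, unitary conjugation and restriction to reducing subspaces. Topology and convexity are understood at each level $n$. Boundedness is uniform in $n$.

A *semialgebraic domain* is a nonempty free set $K$ for which there is a square matrix polynomial $p$ such that each $K_n$ is a union of connected components of $\{X\in\mathbb H_n^g:\det p(X)\neq0\}$. Every nonempty $\mathcal P_p$ is an example. Rational inequalities are covered too: for a Hermitian linear pencil $L$ and the set $\{L\text{ invertible},\ b^*L^{-1}b\succ0\}$, take $p=L\oplus\left(\begin{smallmatrix}L&b\\b^*&0\end{smallmatrix}\right)$.

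Following [1], let $\Gamma=(\gamma_1,\dots,\gamma_r)$ be a tuple of Hermitian polynomials that includes $x_1,\dots,x_g$.

- A tuple $X$ and an isometry $V$ form a *Γ-pair* if $V^*\Gamma(X)V=\Gamma(V^*XV)$.
- A free set $K$ is *Γ-convex* if $V^*XV\in K$ for every Γ-pair with $X\in K$.
- A *Γ-pencil* is a polynomial $M_0+\sum M_j\gamma_j$ with Hermitian matrices $M_j$.
- A *Γ-concomitant* is a matrix polynomial $f$ with $V^*f(X)V=f(V^*XV)$ for all Γ-pairs.

There are two principal examples. For tuples $(a,x)$ and $\Gamma=(a,x,a_1^2,\dots,a_h^2)$, a free set is Γ-convex exactly when all its slices $K_A=\{X:(A,X)\in K\}$ are convex [1, Proposition 4.1]. For tuples $(x,y)$, let Γ consist of the variables and the real and imaginary parts of all $x_iy_j$. This gives *$xy$-convexity*, and the $xy$-pencils define BMIs.

Section 4 of [1] poses the following "fundamental question".

> If $K$ is free semialgebraic and Γ-convex, is $K$ the positivity set of (a) a Γ-concomitant or, more restrictively, (b) a Γ-pencil?

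### 1.2 Previous results

For $\Gamma=x$ the answer is yes, by the theorem of Helton and McCullough [2]. See [3] for rational inequalities and [4] for an effective version.

For other Γ, the paper [1] represents suitable Γ-convex sets by possibly infinitely many Γ-pencils, and gives a single pencil for the sets $1-x^2-y^{2d}\succeq0$. Klep, McCullough and Štrekelj [5] approximate Γ-convex hulls by a sequence of projections of Γ-spectrahedra.

More is known about *functions*. Partially convex polynomials and rational functions are described in [6, 7], and globally biconvex polynomials are shown to be $xy$-convex in [8]. Pascoe [9] obtains realizations, possibly infinite-dimensional, for functions that lift locally through Γ to convex functions. For sets, Dym, Helton and McCullough [10] study polynomials with convex level slices under additional hypotheses. Islam, Volčič and Woerdeman [11] show that positivity domains of hereditary quadratics are Γ-convex.

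To my knowledge, no finite representation theorem was known for partially convex, biconvex or $xy$-convex sets.

### 1.3 New results

**Theorem A (partial convexity).** *Let $K$ be a semialgebraic domain in variables $(a,x)$ with convex slices $K_A$. There are a Hermitian linear pencil $M(a,x)$ and a rectangular linear pencil $N(a)$ with the following property. For every $A$, of any size, with $K_A\ne\emptyset$, the matrix $N(A)$ is onto and*
$$K_A=\{X:\ M(A,X)\text{ is positive definite on }\ker N(A)\}.$$

With $\Pi=I-N^*(NN^*)^{-1}N$, the condition reads $\Pi M\Pi+I-\Pi\succ0$. This is one LMI in $x$ whose coefficients are noncommutative rational functions of $a$.

**Theorem B (BMIs).** *Let $K$ be a semialgebraic domain in variables $(x,y)$.*

1. *If $K$ is $xy$-convex, then $K$ is a union of components of $\mathcal P_M$ for a single $xy$-pencil $M$.*
2. *If $K$ is biconvex (convex in $x$ and in $y$ separately) and its projections to the $x$ and $y$ coordinates are convex, then $K$ is $xy$-convex.*
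3. *Suppose $(X,Y)\in K$ implies $(X,0),(0,Y)\in K$. Then $K$ is biconvex if and only if $K=\mathcal P_M$ for an $xy$-pencil with $M(0)=I$.*

For the general theorem, call a complex linear form $\ell(x)$ *frozen* if $\operatorname{ran}V$ is invariant under $\ell(X)$ for every Γ-pair $(X,V)$. A *frozen pencil* is a rectangular matrix whose entries are constants plus frozen forms. Put
$$\Omega(M,N)=\{X:\ M(X)\text{ is positive definite on }\ker N(X)\}.$$
This set is open. If $M$ is a Γ-pencil and $N$ is frozen, it is Γ-convex, because $N(X)V=VN(V^*XV)$ for Γ-pairs.

A tuple Γ of degree at most two is *nondegenerate* if no nonzero real combination of its quadratic parts is a sum of Hermitian squares. The tuples for ordinary convexity and $xy$-convexity are nondegenerate.

**Theorem C (all quadratic Γ).** *Let Γ have degree at most two, and let $K$ be a Γ-convex semialgebraic domain.*

1. *$K$ is a union of components of $\Omega(M,N)$ for a Γ-pencil $M$ and a frozen pencil $N$.*
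2. *If Γ is nondegenerate, $K$ is a union of components of $\mathcal P_M$ for a Γ-pencil $M$ of size at most $gd$, where $d$ is the size of a linearization of $p$.*
3. *Suppose Γ is nondegenerate and $K=\mathcal P_p$ is bounded. Suppose also that, for some $c>0$, $p(tX)\succeq c(1-t)I$ for all $X\in K$ and $0\le t\le1$. Then $K=\mathcal P_M$ and $\overline K=\{M\succeq0\}$ for a Γ-pencil with $M(0)=I$.*

The last hypothesis in (3) is a quantitative form of the star-like condition of [1]. For $\Gamma=x$, part (2) recovers the Helton–McCullough theorem.

**Theorem D (sharpness).**

1. *There is a bounded set $K=\mathcal P_p$ in three variables $(a,b,x)$, convex in $x$, such that no Hermitian concomitant $f$ of $\Gamma=(a,b,x,a^2,b^2)$ satisfies $K=\mathcal P_f$ or $\overline K=\{f\succeq0\}$.*
2. *The tuple $\Gamma=(x,y,y^3)$ has no nonzero frozen forms. Yet some bounded Γ-convex set $\mathcal P_p$ is not a union of components of $\mathcal P_M$ for any Γ-pencil $M$.*

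So both parts of the question have a negative answer as literally posed, and Theorems A–C give the statements that do hold. Theorems B(1), C(1) and C(2) allow additional components. I do not know whether these can always be removed when $K=\mathcal P_p$.

**Method.** At a smooth boundary point, Γ-convexity yields a curvature inequality for an irreducible pencil cutting out the boundary. Direct sums make this inequality convex, so it has a constant Lagrange multiplier. An explicit formula turns the multiplier into a finite pencil.

Boundary curvature is also the theme of [10], and positivity of a compressed resolvent characterizes partially convex functions in [7]. The multiplier argument is in the spirit of the lossless S-procedure of control theory.

## 2. Preliminaries

Inner products are linear in the first variable. An operator on one tensor factor is identified with its ampliation. For a linear pencil $L=L_0+\sum L_ix_i$, write $L'(B)=\sum_{i\ge1}L_i\otimes B_i$, where the $B_i$ may be rectangular. For a vector $u$, write $\vec Xu=\sum e_i\otimes X_iu$.

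### Supports

The *support* of $v\in\mathcal W\otimes\mathbb C^n$ is the smallest subspace $E\subseteq\mathcal W$ with $v\in E\otimes\mathbb C^n$. It is *full* if $E=\mathcal W$. For a basis $(e_a)$ of $E$ we have $v=\sum e_a\otimes v_a$ with linearly independent $v_a$. This gives three facts.

- **(S1)** As $T:\mathbb C^n\to\mathbb C^m$ varies, $Tv$ ranges over $E\otimes\mathbb C^m$.
- **(S2)** $(Q\otimes I)v=0$ if and only if $QE=0$.
- **(S3)** $\langle(Q\otimes H)v,w\rangle=0$ for all Hermitian $H$ if and only if $QE\perp\operatorname{supp}w$.

### Quadratic Γ

Until Section 9, Γ has degree at most two. Let $\mathcal G\subseteq\mathbb H_g$ be the real span of the matrices $c$ for which $\sum c_{ij}x_ix_j$ is the quadratic part of some $\gamma_k$. The Γ-pencils of size $d$ are exactly the Hermitian polynomials of degree at most two whose quadratic coefficients form an element of $\mathcal G\otimes\mathbb H_d$.

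Write
$$[X,B,Y]=\left(\begin{pmatrix}X_i&B_i^*\\B_i&Y_i\end{pmatrix}\right)_{i=1}^g .$$
Compression to the first block is a Γ-pair exactly when $\sum c_{ij}B_i^*B_j=0$ for all $c\in\mathcal G$. Call such $B$ *admissible*. For Γ-convex $K$,
$$X\notin K,\quad B\text{ admissible}\quad\Longrightarrow\quad[X,B,Y]\notin K.\tag{2.1}$$

Choose $\rho\succeq0$ of maximal rank subject to $\operatorname{tr}(c\rho)=0$ for all $c\in\mathcal G$. Let $S=\operatorname{ran}\rho\subseteq\mathbb C^g$, let $P$ be the orthogonal projection onto $S$, and put $\mathcal G_0=P\mathcal GP$. Write $\rho=\sum_ks^k(s^k)^*$. The vectors $s^k$ span $S$, and
$$B^0_i=\operatorname{col}_k(s^k_iI_n)\tag{2.2}$$
is admissible.

Conversely, for admissible $B$ and any vector $h$, the Gram matrix $(\langle B_ih,B_jh\rangle)$ is orthogonal to $\mathcal G$. By maximality its range lies in $S$. Thus $\sum\ell_ix_i$ is frozen exactly when $\sum\ell_is_i=0$ for all $s\in S$.

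By separation, Γ is nondegenerate exactly when $S=\mathbb C^g$. For $\Gamma=(a,x,a_1^2,\dots,a_h^2)$, the space $S$ consists of the $x$ coordinates, the frozen forms are the forms in $a$, and $\mathcal G_0=0$.

## 3. Irreducible pencils

A nonconstant $d\times d$ linear pencil $L$ is an *atom* if there are no nonzero subspaces $E,E'$ with $\dim E+\dim E'\ge d$ and $L_iE\perp E'$ for all $i\ge0$. The adjoint and transpose of an atom are atoms. The definition gives
$$\bigcap_{i\ge1}\ker L_i=0,\qquad\sum_{i\ge1}\operatorname{ran}L_i=\mathbb C^d,\qquad\dim\sum_{i\ge0}L_iE>\dim E\quad(0\ne E\ne\mathbb C^d).\tag{3.1}$$
Two pencils are *equivalent* if they differ by constant invertible factors on the left and right.

Let $\mathcal Z_n(L)=\{X\in M_n(\mathbb C)^g:\det L(X)=0\}$. Call $X\in\mathcal Z_n(L)$ *generic* if $\ker L(X)=\mathbb Cv$ and $\ker L(X)^*=\mathbb Cw$, with $v$ and $w$ of full support. At such a point $\operatorname{adj}L(X)$ is a nonzero multiple of $vw^*$. So the differential of $\det L$ is a nonzero multiple of $H\mapsto\langle L'(H)v,w\rangle$, which is nonzero by (S3).

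Eventual irreducibility of $\mathcal Z_n(L)$, and the fact that these loci determine $L$, are due to Helton, Klep and Volčič [12]. We also need full supports, so we give direct proofs. The dimension count is of a kind familiar from work of Schofield and Crawley-Boevey on quivers.

**Lemma 3.1.** *If $L$ is an atom of size $d$ and $n>d^2$, then $\mathcal Z_n(L)$ is an irreducible hypersurface. Its nongeneric points have dimension at most $gn^2-2$.*

*Proof.* Let $I_e$ be the set of pairs $(X,[v])$ with $L(X)v=0$ and $\dim\operatorname{supp}v=e$. The lines $[v]$ with support of dimension $e$ form an irreducible variety of dimension $e(d+n-e)-1$.

Fix $v$ with support $E$, and put $F=\sum_{i\ge1}L_iE$. By (S1), the map $X\mapsto L'(X)v$ has image $F\otimes\mathbb C^n$. So the fibre of $I_e$ over $[v]$ is empty unless $L_0E\subseteq F$, and then it is an affine space of codimension $n\dim F$.

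By (3.1), $I_d$ is an affine bundle, irreducible of dimension $gn^2-1$. For $e<d$, a nonempty fibre has $\dim F\ge e+1$, so
$$\dim I_e\le gn^2-1-n+e(d-e)\le gn^2-2.$$

The set $\mathcal Z_n(L)$ is the union of the projections of the $I_e$. It is therefore nonempty and proper, hence a hypersurface of pure dimension $gn^2-1$. So it is the closure of the projection of $I_d$, and is irreducible. The points over which $I_d$ has a fibre of positive dimension form a set of dimension at most $gn^2-2$. This proves the assertion about $v$. Transposition gives the one about $w$. ∎

**Lemma 3.2.** *Let $L,\tilde L$ be atoms of sizes $d,\tilde d$.*

1. *If $\mathcal Z_n(L)=\mathcal Z_n(\tilde L)$ for some $n>\max(d,\tilde d)^2$, then $L$ and $\tilde L$ are equivalent.*
2. *If the real differential of $\det L:\mathbb H_n^g\to\mathbb C$ is not onto at some Hermitian generic point, then $L$ is equivalent to a Hermitian pencil.*

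*Proof.* Suppose $X$ is generic for both atoms, with vectors $v,w$ and $\tilde v,\tilde w$, and that
$$\langle L'(H)v,w\rangle=\langle\tilde L'(H)\tilde v,\tilde w\rangle\quad\text{for all }H.\tag{3.2}$$
Write $v=\sum e_a\otimes Ve_a$ with $V$ injective, and similarly for the other three vectors. Then (3.2) says $VL_i^TW^*=\tilde V\tilde L_i^T\tilde W^*$ for $i\ge1$.

Summing ranges and using (3.1) gives $\operatorname{ran}V=\operatorname{ran}\tilde V$. Taking adjoints gives $\operatorname{ran}W=\operatorname{ran}\tilde W$. Hence $\tilde v=Qv$ and $\tilde w=Rw$ for invertible $d\times d$ matrices $Q,R$. By (S3), $R^*\tilde LQ$ and $L$ have the same linear part. Both annihilate $v$ at $X$, so (S2) gives $R^*\tilde LQ=L$.

For (1), take a common generic point. The tangent hyperplanes agree, so (3.2) holds after rescaling $\tilde w$.

For (2), rescale $w$ so that $\langle L'(H)v,w\rangle$ is real for Hermitian $H$. Then (3.2) holds with $\tilde L=L^*$, $\tilde v=w$ and $\tilde w=v$. Here $RQv=v$, so $R=Q^{-1}$. Therefore $L^*Q=Q^*L$, and $Q^*L$ is Hermitian. ∎

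## 4. The boundary

Fix a semialgebraic domain $K$ with polynomial $p$. Higman's linearization gives $p\oplus I=U\hat LU'$, where $\hat L$ is a linear pencil and $U,U'$ are polynomial matrices with polynomial inverses.

Since $\hat L$ is invertible somewhere, any pair $E,E'$ as in the definition of an atom has complementary dimensions and puts $\hat L$ in block triangular form. Iterating, $\hat L$ is equivalent to a block triangular pencil whose diagonal blocks are atoms or invertible constants.

Let $\mathcal A$ contain one representative of each equivalence class of these atoms, chosen Hermitian when possible. All members of $\mathcal A$ are invertible on $K$, and at each point of $\partial K$ at least one is singular. Fix $n_0$ larger than the squares of their sizes.

Call $X\in\partial K_n$, with $n\ge n_0$, a *smooth boundary point belonging to $L$* if $L$ is the only member of $\mathcal A$ singular at $X$, $L$ is Hermitian, and $X$ is generic for $L$.

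**Lemma 4.1.** *Let $\Omega\supseteq K$ be open and contain no smooth boundary point. For $n\ge n_0$, every point of $\Omega_n\cap\partial K_n$ is interior to $\overline{K_n}$.*

*Proof.* By Lemmas 3.1 and 3.2(1), the nongeneric points and the pairwise intersections of the $\mathcal Z_n(L)$ have complex codimension at least two. Their Hermitian points thus have real codimension at least two. By Lemma 3.2(2), the same holds for the Hermitian generic points of the non-Hermitian members of $\mathcal A$.

So the nonsmooth boundary points lie in a closed semialgebraic set $D$ of codimension at least two. Take a ball $O\subseteq\Omega_n$ around the given point. The set $O\setminus D$ is connected and dense in $O$, meets $K$, and misses $\partial K$. Hence it lies in $K$. ∎

For a Hermitian atom $L$ of size $d$, define
$$\Lambda=(L_1\ \cdots\ L_g):\mathbb C^g\otimes\mathbb C^d\to\mathbb C^d.$$
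This map is onto by (3.1). Consider the following condition.

> $(\star_\Gamma)$ If $Y\in K_m$ and $\zeta\in S\otimes\mathbb C^d\otimes\mathbb C^m$ satisfies $\langle C\zeta,\zeta\rangle=0$ for all $C\in\mathcal G_0\otimes\mathbb H_d$, then $\langle L(Y)^{-1}\Lambda\zeta,\Lambda\zeta\rangle\ge0$.

**Lemma 4.2 (curvature).** *Suppose a smooth boundary point belongs to $L$. After possibly replacing $L$ by $-L$, condition $(\star_\Gamma)$ holds for every quadratic Γ for which $K$ is Γ-convex.*

*Proof.* Let $X$ be the point and $v$ a unit kernel vector. Near $X$, the eigenvalue $s$ of $L$ nearest zero is real analytic, with nonzero differential $H\mapsto\langle L'(H)v,v\rangle$. Locally, each side of the hypersurface $s=0$ lies in $K$ or is disjoint from $K$. At least one side lies in $K$. Choose the sign of $L$ so that the side $s>0$ does.

Let $Y\in K_m$. At $X\oplus Y$ the other atoms are invertible, and $L$ again has a simple zero eigenvalue $\tilde s$ with nonzero differential. The side $\tilde s>0$ contains the points $X'\oplus Y\in K$ with $X'$ near $X$ and $s(X')>0$. So that side lies locally in $K$.

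Let $B$ be admissible. Since $X\notin K$, (2.1) gives $\tilde s([X,tB,Y])\le0$ for small real $t$. By the Schur complement formula,
$$\tilde s([X,tB,Y])=-t^2\langle L(Y)^{-1}\xi,\xi\rangle+O(t^3),\qquad\xi=L'(B)v.$$
Hence $\langle L(Y)^{-1}\xi,\xi\rangle\ge0$.

Now let $\zeta=\sum e_i\otimes e_a\otimes\zeta_{ia}$ be as in $(\star_\Gamma)$. Its hypothesis says that
$$\sum_{i,j}c_{ij}\langle\zeta_{ja},\zeta_{ib}\rangle=0\qquad(c\in\mathcal G,\ 1\le a,b\le d).$$
Write $v=\sum e_a\otimes v_a$. The $v_a$ are independent, so we may define $B_iv_a=\zeta_{ia}$, with $B_i=0$ on the orthogonal complement of their span. Then $B$ is admissible and $L'(B)v=\Lambda\zeta$. ∎

## 5. From curvature to a pencil

In this section $L$ is a Hermitian atom, invertible on $K$, that satisfies $(\star_\Gamma)$.

**Lemma 5.1 (a constant multiplier).** *There is $C\in\mathcal G_0\otimes\mathbb H_d$ such that*
$$G(Y):=\Lambda^*L(Y)^{-1}\Lambda+C$$
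*is positive semidefinite on $S\otimes\mathbb C^d\otimes\mathbb C^m$ for all $m$ and all $Y\in K_m$.*

*Proof.* To $Y\in K_m$ and $\zeta\in S\otimes\mathbb C^d\otimes\mathbb C^m$ associate the pair
$$t=\langle L(Y)^{-1}\Lambda\zeta,\Lambda\zeta\rangle,\qquad\varphi=\big(C\mapsto\langle C\zeta,\zeta\rangle\big)\in(\mathcal G_0\otimes\mathbb H_d)^*.$$
By scaling and direct sums, these pairs form a convex cone $\mathcal C$.

Since $K$ has points of arbitrarily large size, the functionals $\varphi$ that occur are exactly the maps $C\mapsto\operatorname{tr}(C\sigma)$ with $\sigma\succeq0$ on $S\otimes\mathbb C^d$. The positive definite operator $\sigma=\rho\otimes I$ gives $\varphi=0$. Hence these functionals form a linear space $\mathcal E$.

Put $f(\varphi)=\inf\{t:(t,\varphi)\in\mathcal C\}$ for $\varphi\in\mathcal E$. If $(t,\varphi)$ and $(t',-\varphi)$ lie in $\mathcal C$, then $(\star_\Gamma)$ gives $t+t'\ge0$. So $f$ is finite and sublinear. By Hahn–Banach it dominates a linear functional, which we may write as $\varphi\mapsto-\varphi(C)$. ∎

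Define the $gd$-dimensional space
$$\mathcal W=\{(u,\kappa)\in\mathbb C^d\oplus(\mathbb C^g\otimes\mathbb C^d):\ \Lambda\kappa=L_0u\}.$$
For $z=(u,\kappa)\in\mathcal W\otimes\mathbb C^n$, put
$$\begin{gathered}Z(X)z=\kappa+\vec Xu,\qquad N(X)=(I-P)Z(X),\\ \langle M(X)z,z\rangle=\langle L(X)u,u\rangle+\langle CZ(X)z,Z(X)z\rangle.\end{gathered}\tag{5.1}$$
Here $N$ is a frozen pencil with target $S^\perp\otimes\mathbb C^d$. The polynomial $M$ is Hermitian of degree at most two, with quadratic coefficients in $\mathcal G_0\otimes\operatorname{Herm}(\mathcal W)$.

By the definition of $\mathcal W$, we have $\Lambda Z(X)z=L(X)u$. Suppose $L(X)$ is invertible. Then $Z(X)$ is injective, hence bijective. Consequently $N(X)$ is onto, and
$$Z(X)\ker N(X)=S\otimes\mathbb C^d\otimes\mathbb C^n,\qquad M(X)=Z(X)^*G(X)Z(X).\tag{5.2}$$
Thus $M$ is positive *semi*definite on $\ker N$ throughout $K$.

## 6. Making the inequality strict

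A *system* is a pair $(M,N)$ of the following kind, where $\mathcal W,\mathcal V$ are any finite-dimensional Hilbert spaces:

- $M=M_0+\sum M_ix_i+\sum M_{ij}x_ix_j$ is Hermitian on $\mathcal W$, with $(M_{ij})\in\mathcal G_0\otimes\operatorname{Herm}(\mathcal W)$;
- $N=N_0+\sum N_ix_i$ is a frozen pencil from $\mathcal W$ to $\mathcal V$.

Let $\operatorname{Neg}(M,N)$ be the set of $X$ for which $N(X)$ is onto and $M(X)$ is not positive semidefinite on $\ker N(X)$. The system is *valid* if $N$ is onto on $K$ and $K\cap\operatorname{Neg}(M,N)=\emptyset$.

**Lemma 6.1.** *For every valid system $(M,N)$ there is a valid system $(\tilde M,\tilde N)$ with*
$$K\subseteq\Omega(\tilde M,\tilde N),\qquad\operatorname{Neg}(M,N)\subseteq\operatorname{Neg}(\tilde M,\tilde N).$$
*If $\mathcal V=0$, then $\tilde N=0$ and $\tilde M$ is a compression of $M$.*

*Proof.* Put $\mathcal W_0=\bigcap_{i\ge1}\ker N_i$. We use lexicographic induction on $(\operatorname{codim}\mathcal W_0,\dim\mathcal W)$.

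If $K\not\subseteq\Omega(M,N)$, there are $Y\in K_n$ and $0\ne z\in\ker N(Y)$ with $\langle M(Y)z,z\rangle=0$. Let $E=\operatorname{supp}z$. We construct a valid system that is earlier in the order and whose Neg set contains the old one.

*Case 1: $E\subseteq\mathcal W_0$.* By (S2), $N_0E=0$. So $E\otimes\mathbb C^m\subseteq\ker N(X)$ for every $X$, and the compression $M_E$ of $M$ to $E$ is positive semidefinite on $K$. We claim $M_E=0$.

For small $B$, test $M([Y,B,Y])$ on $z\oplus0$. This gives $\sum\langle M_{ij}B_jz,B_iz\rangle\ge0$. By (S1), the quadratic coefficient matrix of $M_E$ is positive semidefinite. It is supported on $S\otimes E$ and has zero trace against $\rho\otimes I$, so it vanishes. Next, the affine function $X\mapsto\langle M_E(X)z,z\rangle$ has a local minimum at $Y$, so the linear part of $M_E$ vanishes by (S3). The remaining constant is positive semidefinite and annihilates $z$, so it vanishes by (S2).

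Therefore, for $X\in K_m$, the space $E\otimes\mathbb C^m$ lies in the radical of the semidefinite form $M(X)$ on $\ker N(X)$. With $P_E$ the projection onto $E$, this says
$$P_EM(X)\big(I-N^*(NN^*)^{-1}N\big)(X)=0.$$
This identity is rational in the entries of $X$. At levels where $K$ is nonempty, it therefore holds whenever $N(X)$ is onto. Replacing $X$ by $X^{\oplus n}$ extends it to all levels.

Restricting $(M,N)$ to $E^\perp$ thus preserves validity and the Neg set. It lowers $\dim\mathcal W$ and leaves $\operatorname{codim}\mathcal W_0$ unchanged. If $\mathcal V=0$, only this case occurs.

*Case 2: $E\not\subseteq\mathcal W_0$.* The point $(Y,z)$ locally minimizes $\langle M(X)w,w\rangle$ subject to $N(X)w=0$. The constraint is a submersion there, because $N(Y)$ is onto. So there is $\lambda\in\mathcal V\otimes\mathbb C^n$ such that $(Y,z)$ is a critical point of
$$\mathcal L(X,w)=\langle M(X)w,w\rangle+2\operatorname{Re}\langle N(X)w,\lambda\rangle.$$
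For any $X\in\mathbb H_m^g$, the point $(Y\oplus X,z\oplus0)$ is likewise critical for $\mathcal L$ formed with $\lambda\oplus0$. The critical value is zero.

Let $\Phi_X(w,B)$ be the coefficient of $t^2$ in $\mathcal L([Y,tB,X],z\oplus tw)$. Explicitly,
$$\begin{aligned}\Phi_X(w,B)={}&\langle M(X)w,w\rangle+\sum\langle M_{ij}B_jz,B_iz\rangle\\&+2\operatorname{Re}\Big\langle\sum(M_iB_iz+N_i^*B_i\lambda)+\sum M_{ij}(B_iY_j+X_iB_j)z,\ w\Big\rangle.\end{aligned}$$
Also put
$$N^+(X)(w,B)=N(X)w+\sum N_iB_iz.$$
Regard $B$ as a vector in $\mathbb C^{gn}\otimes\mathbb C^m$. Then $\Phi_X$ is the form of a matrix polynomial $M^+(X)$, and $(M^+,N^+)$ is a system on $\mathcal W\oplus\mathbb C^{gn}$. Setting $B=0$ recovers $(M,N)$. So $N^+$ is onto wherever $N$ is, and $\operatorname{Neg}(M,N)\subseteq\operatorname{Neg}(M^+,N^+)$.

Suppose $N(X)$ is onto and $N^+(X)(w,B)=0$. By the implicit function theorem, the constraint manifold contains a smooth curve through $(Y\oplus X,z\oplus0)$ with velocity $([0,B,0],0\oplus w)$. Along any such curve the objective equals $\mathcal L$. By criticality, it is
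$$t^2\Phi_X(w,B)+O(t^3).$$
This has two consequences.

First, if $X\in K$, the curve stays over $K$ for small $t$, so $\Phi_X(w,B)\ge0$. Thus $(M^+,N^+)$ is valid.

Second, for $T:\mathbb C^n\to\mathbb C^m$, apply to the curve the unitaries $\exp t\left(\begin{smallmatrix}0&-T^*\\T&0\end{smallmatrix}\right)$. The constraint and objective are unchanged, while the velocity changes by
$$(w,B)\longmapsto(w+Tz,\ B+TY-XT).\tag{6.1}$$
Hence (6.1) preserves $\Phi_X$ on $\ker N^+(X)$. It also preserves every value of $N^+(X)$, since the change is $TN(Y)z=0$.

Choose a hyperplane $\mathcal W_1\supseteq\mathcal W_0$ of $\mathcal W$ that does not contain $E$. By (S1), a shift (6.1) moves any $w$ into $\mathcal W_1\otimes\mathbb C^m$. So the restriction of $(M^+,N^+)$ to $\mathcal W_1\oplus\mathbb C^{gn}$ is valid, and its Neg set contains $\operatorname{Neg}(M,N)$. The linear coefficients of its constraint have common kernel $\mathcal W_0\oplus\mathbb C^{gn}$, so the codimension has dropped by one. ∎

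**Proposition 6.2.** *Let $L$ be as in Section 5. There is a valid system $(M,N)$ with $K\subseteq\Omega(M,N)$ such that, unless $\Lambda$ vanishes on $S\otimes\mathbb C^d$, the set $\Omega(M,N)$ contains no Hermitian generic point of $L$. If Γ is nondegenerate, then $N=0$ and $M$ is a Γ-pencil of size at most $gd$.*

*Proof.* Apply Lemma 6.1 to (5.1). Let $X$ be a Hermitian generic point with unit kernel vector $v$. There are points $X'\to X$ at which the small eigenvalue $s(X')$ of $L(X')$ is negative. Along them,
$$s(X')G(X')\to\Lambda^*vv^*\Lambda.$$
If $\Lambda$ is nonzero on $S\otimes\mathbb C^d$, then $P\Lambda^*v\ne0$ by (S2). By (5.2), the points $X'$ eventually lie in the Neg set of (5.1), and hence in that of the new system. Since $\Omega(M,N)$ is open, it cannot contain $X$. ∎

## 7. Proofs of Theorems A and C

For $L\in\mathcal A$, let
$$E_L=\Big\{u:\ \sum s_iL_iu=0\text{ for all }s\in S\Big\}.$$
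The restrictions $L|_{E_L}$ and $L^*|_{E_{L^*}}$ are frozen pencils, and they are injective on $K$. If Γ is nondegenerate, both subspaces are zero by (3.1). The next proposition handles the nonsmooth boundary.

**Proposition 7.1.** *Let $K$ be Γ-convex. Let $\Omega\supseteq K$ be open, closed under direct sums, and contain no smooth boundary point. Suppose $L|_{E_L}$ and $L^*|_{E_{L^*}}$ are injective on Ω for all $L\in\mathcal A$. Then $\Omega\cap\partial K=\emptyset$; that is, $K$ is a union of components of Ω.*

*Proof.* Otherwise, choose $X\in\Omega\cap\partial K$ minimizing $\sum_{L\in\mathcal A}\dim\ker L(X)$ over all levels. Choose $L$ singular at $X$, and nonzero vectors $v_0\in\ker L(X)$ and $w_0\in\ker L(X)^*$. With $B^0$ from (2.2), the injectivity hypothesis gives
$$\xi=L'(B^0)v_0\ne0,\qquad\xi'=(L^*)'(B^0)w_0\ne0.$$

Take $m\ge n_0$ large with $K_m\neq\emptyset$. We claim there are $Y\in K_m$ and an isometry $W$ into $\mathbb C^m$ such that
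$$\langle L(Y)^{-1}W\xi,W\xi'\rangle\ne0.\tag{7.1}$$
At a generic point of $\mathcal Z_m(L)$, with vectors $v,w$, the quantity $\langle(\operatorname{adj}L)W\xi,W\xi'\rangle$ is a nonzero constant times $\langle W\xi,w\rangle\langle v,W\xi'\rangle$. Since $v,w$ have full support and isometries span all matrices, neither factor vanishes for all isometries $W$. The isometries form a connected real analytic manifold, so the product is nonzero for some $W$. The polynomial $Y\mapsto\langle\operatorname{adj}L(Y)W\xi,W\xi'\rangle$ is then nonzero. It cannot vanish on the open set $K_m$, which proves (7.1).

Now $X\oplus Y\in\Omega\cap\partial K$. By Lemma 4.1 this point is interior to $\overline K$. Together with (2.1), this shows that
$$X_t=[X,tWB^0,Y]\in\Omega\cap\partial K$$
for small $t$.

The Schur complement of $L(Y)$ in $L(X_t)$ has the form $L(X)-t^2D$, and $\langle Dv_0,w_0\rangle$ is the number in (7.1). So $D$ induces a nonzero map from the kernel of $L(X)$ to its cokernel. Hence $L(X_t)$ has smaller nullity than $L(X)$ for small $t\ne0$. The nullities of the other atoms do not increase. This contradicts minimality. ∎

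Let $\mathcal A'$ be the set of atoms to which some smooth boundary point belongs, with signs chosen by Lemma 4.2.

### Proof of C(1) and C(2)

Let $(M,N)$ be the direct sum of the systems of Proposition 6.2 for $L\in\mathcal A'$. Let $N^\circ$ be the direct sum of all $L|_{E_L}$ and $L^*|_{E_{L^*}}$, for $L\in\mathcal A$. Put
$$\Omega=\Omega(M,N)\cap\{N^\circ\text{ injective}\}=\Omega(M\oplus0,N\oplus N^\circ).\tag{7.2}$$
A smooth boundary point belonging to $L$ is excluded from Ω by Proposition 6.2, unless $\Lambda$ vanishes on $S\otimes\mathbb C^d$. In that case $E_L=\mathbb C^d$, and it is excluded by $N^\circ$. By Proposition 7.1, $K$ is a union of components of Ω.

For nondegenerate Γ we have $\Omega=\mathcal P_M$, with the stated size bound. This proves C(2).

In general, the quadratic coefficients of $M$ have the form $\sum_kPc_kP\otimes\Theta_k$ with $c_k\in\mathcal G$. To the vector variable $w$, adjoin a variable $\eta$ and the frozen constraint $\eta=(I-P)\vec Xw$. Replace the quadratic term of $M$ by
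$$\sum_k\big\langle(c_k\otimes\Theta_k)(\vec Xw-\eta),\ \vec Xw-\eta\big\rangle.$$
The result is a Γ-pencil, and Ω is unchanged. This proves C(1). ∎

### Proof of Theorem A

By [1, Proposition 4.1], $K$ is Γ-convex for $\Gamma=(a,x,a_1^2,\dots,a_h^2)$. In (7.2), $M$ is linear because $\mathcal G_0=0$, and $N,N^\circ$ depend only on $a$.

If $K_A\ne\emptyset$, then $N(A)$ is onto and $N^\circ(A)$ is injective. So the slice $\Omega_A$ is the convex set displayed in Theorem A. It contains $K_A$ as a nonempty, relatively open and closed subset. Hence $K_A=\Omega_A$. ∎

### Proof of C(3)

The hypothesis gives $0\in K$ at every level. Apply Proposition 7.1 to the set where all $L\in\mathcal A'$ are invertible. It shows that at each point of $\partial K$ some $L\in\mathcal A'$ is singular. Choose $r$ with $\|Y_i\|<r$ for all $Y\in K$.

Fix $L\in\mathcal A'$, with multiplier $C$. Up to constant factors, $L^{-1}$ is a diagonal block of $\hat L^{-1}=U'(p^{-1}\oplus I)U$. Since $K$ is bounded, there is $\delta>0$ with
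$$\|L(tY)^{-1}\|<\frac1{\delta(1-t)}\qquad(Y\in K,\ 0\le t<1).$$
Let $\Lambda^+$ be a right inverse of $\Lambda$, and put $\beta=\|C\|\,\|\Lambda^+\|^2$. Decrease $\delta$ so that $\beta\delta\le\frac12$.

Put $L^t(x)=L(tx)-\delta(1-t)I$. Let $M^t(x)$ be the polynomial (5.1), built from $L-\delta(1-t)I$ with the same $C$, and evaluated at $tx$. It is a Γ-pencil.

For $Y\in K$ we have $tY\in K$, and $L(tY)$ has no eigenvalue in $[0,\delta(1-t)]$. Hence $L^t(Y)^{-1}\succeq L(tY)^{-1}$. By Lemma 5.1 and (5.2), $M^t\succeq0$ on $K$ for all $t\in[0,1]$.

Conversely, suppose $M^t(X)\succeq0$. Testing on the vectors $(u,\ \Lambda^+L^t(X)u-t\vec Xu)$ gives
$$F(t):=L^t(X)+\beta L^t(X)^2\succeq0.$$
The function $F$ is quadratic in $t$. When all $\|X_i\|\le r$, its leading coefficient has norm at most a constant $R$. Choose an integer $k>2R/\delta$. If $M^{j/k}(X)\succeq0$ for $j=0,\dots,k$, then linear interpolation between grid points gives
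$$F(t)\succeq-\frac Rk(1-t)I\qquad(0\le t\le1).$$
If $L(tX)$ were singular for some $t<1$, then $F(t)$ would have an eigenvalue at most $-\delta(1-t)/2$. So $L(tX)$ is invertible for $0\le t<1$.

Let $M^\flat$ be the direct sum of the pencils $r\pm x_i$ and all the $M^{j/k}$, over $L\in\mathcal A'$. If $M^\flat(X)\succeq0$, then the segment $\{tX:0\le t<1\}$ misses $\partial K$, so $X\in\overline K$. Thus $\{M^\flat\succeq0\}=\overline K$.

By Lemma 6.1 we may also assume $M^\flat\succ0$ on $K$. Take the direct sum with the pencil from C(2), which is singular on $\partial K$. A constant congruence makes the value at $0$ equal to $I$. ∎

## 8. Proof of Theorem B

Part (1) is a case of Theorem C(2).

For part (2) we use the following fact. Let $R$ be an invertible Hermitian matrix with $k$ negative eigenvalues, and let $\mathcal F$ be a subspace. Then
$$R^{-1}\succeq0\text{ on }\mathcal F\iff R\preceq0\text{ on some }k\text{-dimensional subspace of }\mathcal F^\perp.\tag{8.1}$$
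Indeed, by congruence we may assume $R=I\oplus-I_k$. The maximal nonnegative subspaces are then the graphs of contractions, and their orthogonal complements are exactly the maximal nonpositive subspaces.

Let $K$ be biconvex with convex projections $\pi_xK$ and $\pi_yK$.

**Step 1: the projections are closed under compression.** Let $Y\in\pi_yK$, and split its space as $H_1\oplus H_2$. Averaging $Y$ with its conjugate by $I\oplus-I$ shows that $Y_{11}\oplus Y_{22}\in\pi_yK$. Convexity in $x$ and [1, Proposition 4.1] then give $Y_{11}\in\pi_yK$. The same argument applies to $\pi_xK$.

In particular, $K_1\neq\emptyset$. Each $K_m$ is connected, since it is open with convex fibres over a convex base. So for a Hermitian $L\in\mathcal A$ there is an integer $\nu$ such that $L$ has exactly $\nu m$ negative eigenvalues throughout $K_m$.

**Step 2: the curvature condition for $xy$-convexity.** Suppose a smooth boundary point belongs to $L$. Let $F_x$ and $F_y$ be the sums of the ranges of its $x$-coefficients and its $y$-coefficients. Apply Lemma 4.2 to convexity in $x$ and to convexity in $y$. With one choice of sign, $L^{-1}$ is positive semidefinite on both $F_x\otimes\mathbb C^m$ and $F_y\otimes\mathbb C^m$, throughout $K_m$.

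Let $(X,Y)\in K_m$, and let $\zeta$ satisfy the hypothesis of $(\star_\Gamma)$ for $xy$-convexity. That hypothesis says that the $x$-components of $\zeta$ are orthogonal to its $y$-components. So there is an orthogonal splitting $\mathbb C^m=H_1\oplus H_2$ with
$$\Lambda\zeta\in\mathcal F:=(F_x\otimes H_1)\oplus(F_y\otimes H_2).$$

Consider the form $L(X,Y)$ on
$$\mathcal F^\perp=(F_x^\perp\otimes H_1)\oplus(F_y^\perp\otimes H_2).$$
Its off-diagonal block is zero. Indeed, the $x$-coefficients annihilate the first summand, the $y$-coefficients annihilate the second, and the constant term contributes nothing because $H_1\perp H_2$.

The first diagonal block depends only on $Y_{11}$. By Step 1, it is the restriction of $L(X',Y_{11})$ for some $(X',Y_{11})\in K$. By (8.1), it has a nonpositive subspace of dimension $\nu\dim H_1$. Likewise, the second block has one of dimension $\nu\dim H_2$.

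So $\mathcal F^\perp$ contains a nonpositive subspace of dimension $\nu m$. By (8.1) again, $L(X,Y)^{-1}\succeq0$ on $\mathcal F$. This is $(\star_\Gamma)$.

**Step 3: the BMI.** Proposition 6.2 now gives an $xy$-pencil $M$ such that $\mathcal P_M$ contains $K$ and no smooth boundary point.

Suppose $(X,Y)\in\mathcal P_M\cap\partial K$. After adding a direct summand from $K$, Lemma 4.1 lets us assume that $(X,Y)$ is interior to $\overline K$. Then $Y$ is interior to the closure of the open convex set $\pi_yK$, so $Y\in\pi_yK$. Thus $\det p(\cdot,Y)$ is not identically zero. It follows that $(X',Y)\in K$ for a dense set of $X'$ near $X$. Convexity in $x$ gives $(X,Y)\in K$, a contradiction.

So $K$ is a union of components of $\mathcal P_M$. Since the slices of $\mathcal P_M$ are convex,
$$K=\mathcal P_M\cap\{(X,Y):Y\in\pi_yK\}.\tag{8.2}$$
By Step 1, both sets on the right are $xy$-convex. This proves (2).

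**Part (3).** Every $\mathcal P_M$ with $M$ an $xy$-pencil is biconvex. Conversely, let $K$ be biconvex and satisfy the hypothesis. Then $0\in K$ at every level, and the two projections are slices of $K$, hence convex. So (8.2) applies.

The set $\pi_yK=\{Y:(0,Y)\in K\}$ is a nonempty, relatively open and closed subset of the convex set $\{Y:M(0,Y)\succ0\}$, so the two are equal. Thus $K$ is the strict positivity set of $M(x,y)\oplus M(0,y)$. Normalize at $0$ by a congruence. ∎

## 9. Proof of Theorem D

### Rational coefficients are necessary

Let
$$K=\{0\prec a\prec3,\quad0\prec b\prec3,\quad1\prec x\prec3,\quad x\prec ba^{-1}b\}.$$
This set is convex in $x$. Given the linear bounds, the last inequality is equivalent to $a\prec bx^{-1}b$. By a Schur complement, that is equivalent to
$$\begin{pmatrix}b^2-a&b(x-1)\\(x-1)b&x^2-x\end{pmatrix}\succ0.$$
So $K=\mathcal P_p$ for a polynomial $p$.

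Let $f$ be a Hermitian concomitant with $f\succeq0$ on $K$. Compressing $(A,B,X)\oplus(A,B,X')$ by $2^{-1/2}\operatorname{col}(I,I)$ shows that $f$ is affine in $X$ at every size. Hence $f$ has degree at most one in $x$. We claim that
$$\ker f(2,2,2)\subseteq\ker f(2,2,s)\qquad(s\in\mathbb R).\tag{9.1}$$

Take $u\in\ker f(2,2,2)$ and put $q=u^*fu$. Since $(2,2,s)\in K$ for $1<s<2$, we have $q(2,2,s)=\kappa(2-s)$ with $\kappa\ge0$. For $0<\beta<2$, $0<2\varepsilon<\beta^2$ and real $\eta,\tau$, consider
$$A_t=\begin{pmatrix}2&t\\t&\varepsilon\end{pmatrix},\qquad B=\begin{pmatrix}2&0\\0&\beta\end{pmatrix},\qquad X_t=\begin{pmatrix}2-\tau t^2&\eta t\\\eta t&2\end{pmatrix}.$$
To leading order in each entry,
$$BA_t^{-1}B-X_t=\begin{pmatrix}(\tau+1/\varepsilon)t^2&-(\eta+\beta/\varepsilon)t\\-(\eta+\beta/\varepsilon)t&\beta^2/\varepsilon-2\end{pmatrix}.$$
So $(A_t,B,X_t)\in K$ for small $t\ne0$ whenever
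$$\tau>\tau_0:=\frac{2+2\beta\eta+\varepsilon\eta^2}{\beta^2-2\varepsilon}.$$

Because $q$ has degree at most one in $x$, the $(1,1)$ entry of $q(A_t,B,X_t)$ is
$$t^2\big(\kappa\tau+r_0(\varepsilon,\beta)+\eta\,r_1(\varepsilon,\beta)\big)+O(t^4)$$
for real *polynomials* $r_0,r_1$. Let $t\to0$, then $\tau\downarrow\tau_0$, then $\varepsilon\downarrow0$. We obtain
$$\kappa\,\frac{2+2\beta\eta}{\beta^2}+r_0(0,\beta)+\eta\,r_1(0,\beta)\ge0\qquad\text{for all }\eta\in\mathbb R.$$
Therefore $r_1(0,\beta)=-2\kappa/\beta$ for $0<\beta<2$, which forces $\kappa=0$. By semidefiniteness, $f(2,2,s)u=0$ for $1<s<2$, and hence for all $s$. This proves (9.1).

If $f\succ0$ on $K$, then (9.1) gives $f(2,2,2)\succ0$, although $(2,2,2)\notin K$. So $K\neq\mathcal P_f$. Also, (9.1) gives $f(2,2,s)\succeq0$ for $s$ slightly larger than $2$, and these points lie outside $\overline K$. This proves D(1). ∎

### Degree three

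Let $\Gamma=(x,y,y^3)$. Compression to the first coordinate is a Γ-pair for every $X\in\mathbb H_2$ when $Y=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So no nonzero linear form is frozen. Put
$$K=\{1\prec y\prec2,\quad0\prec x\prec y^2\}.$$
For a Γ-pair with $Y=[Y_{11},B,Y_{22}]\succ0$, we have
$$0=\operatorname{tr}\big((Y^3)_{11}-Y_{11}^3\big)=\operatorname{tr}(2Y_{11}B^*B+B^*Y_{22}B).$$
Hence $B=0$, and it follows that $K$ is Γ-convex.

Suppose $M=M_0+M_1x+M_2y+M_3y^3$ is positive definite on $K$ and singular on $\partial K$. Take $n$ larger than the size of $M$, and let $Y=\operatorname{diag}(y_1,\dots,y_n)$ with distinct $y_k\in(1,2)$. Let $\Pi$ be the projection onto $(1,\dots,1)^\perp$. Then $(Y^2-\Pi/2,Y)\in\partial K$, so $M$ has a nonzero kernel vector $u=\sum u_k\otimes e_k$ there.

The affine function
$$\phi(D)=\langle M(Y^2-D,Y)u,u\rangle$$
is positive for $0\prec D\preceq I$ and vanishes at $\Pi/2$. Hence $\phi(0)=\phi(\Pi)=0$. So $\phi$ is a nonzero positive linear functional that annihilates $\Pi$. After scaling $u$, this means
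$$\langle M_1u_k,u_l\rangle=-1\qquad\text{for all }k,l.$$

The matrix polynomial $W(s)=M(s^2,s)$ is positive semidefinite on $[1,2]$, and $\phi(0)=0$ gives $W(y_k)u_k=0$. So $\langle W(s)u_k,u_l\rangle$ is divisible by $(s-y_k)(s-y_l)$; for $k=l$ this uses nonnegativity. It has degree at most three and $s^2$-coefficient $-1$. With $m_{kl}=\langle M_3u_k,u_l\rangle$, we get
$$\langle W(s)u_k,u_l\rangle=(s-y_k)(s-y_l)\big(m_{kl}(s+y_k+y_l)-1\big).$$

Taking $s=1$ shows that $J=\big(m_{kl}(1+y_k+y_l)-1\big)_{k,l}$ is positive semidefinite. The Cauchy matrix $Q=\big((1+y_k+y_l)^{-1}\big)_{k,l}$ is positive definite. By the Schur product theorem,
$$(m_{kl})=Q+J\circ Q\succ0.$$
But the rank of $(m_{kl})$ is at most the size of $M$, which is less than $n$. This contradiction proves D(2). ∎
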